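\documentclass[a4paper,11pt]{amsart}
\usepackage{mathptmx}

\title[Ideal-adic semi-continuity on surfaces]{An elementary proof of the ideal-adic semi-continuity of minimal log discrepancies on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\begin{abstract}
Kawakita's theorem on the ideal-adic semi-continuity of minimal log discrepancies on surfaces is deduced from one local computation on a log resolution.
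\end{abstract}

\maketitle

Log canonicity survives a perturbation of the ideals by terms of high order. This is a theorem of Koll\'ar \cite{Kl08} and of de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM10}, and it underlies the ACC for log canonical thresholds on smooth varieties. Musta\c{t}\u{a} predicted that such a perturbation preserves even the minimal log discrepancy.

\begin{conjecture}[Musta\c{t}\u{a}, see \cite{K10}]\label{cnj:mld}
Consider a pair $(X,\Delta)$, a closed subset $Z\subset X$ with ideal sheaf $\cI_Z$, and a formal product $\fa=\prod_{j=1}^k\fa_j^{r_j}$ of ideal sheaves with real exponents $r_j>0$. For some positive integer $l$, the equality
\begin{align*}
\mld_Z(X,\Delta,\fb)=\mld_Z(X,\Delta,\fa)
\end{align*}
is satisfied by every $\fb=\prod_{j=1}^k\fb_j^{r_j}$ with $\fb_j+\cI_Z^l=\fa_j+\cI_Z^l$ for $1\le j\le k$.
\end{conjecture}

This note gives a short and elementary proof of the two-dimensional case.

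\begin{theorem}[Kawakita \cite{K12}]\label{thm:surface}
Conjecture \ref{cnj:mld} is true if $\dim X=2$.
\end{theorem}

The proof in \cite{K12} passes to a purely log terminal triple on a smooth surface. It relies on the effective form of the theorem of \cite{dFEM10}, on the Kawamata log terminal case of the conjecture \cite{K10}, and on the connectedness lemma. Later, Musta\c{t}\u{a} and Nakamura \cite{MN18} showed that at a closed point of a Kawamata log terminal surface, $l$ can be chosen to depend only on the germ and the exponents. They use generic limits and a bound for some divisor computing the minimal log discrepancy; see \cite{C20}, \cite{HL20}, \cite{I21} for more on such bounds, and \cite{K23} for smooth threefolds. This uniformity is not part of Theorem \ref{thm:surface} and is not treated here.

We use none of these results, but only the existence of a log resolution and the first properties of discrepancies. On a log resolution, the only points over $Z$ that need attention are those where a curve $x=0$ lying over $Z$ meets a curve $y=0$ not lying over $Z$. There the generator $x^my^n$ of $\fa_j$ is perturbed to $x^m(y^n+xg)$. The second factor becomes a unit after $n$ differentiations in $y$, and this bounds its order along every divisor, whatever $g$ is. That bound is all we need.

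The ground field is algebraically closed and has characteristic zero.

\begin{notation}
In a \textit{pair} $(X,\Delta)$, the variety $X$ is normal, the $\bR$-divisor $\Delta$ is effective, and $K_X+\Delta$ is $\bR$-Cartier. A divisor \textit{over} $X$ is a prime divisor $G$ on a normal variety $X'$ with a proper birational morphism $\pi\colon X'\to X$. Its \textit{centre} is $c_X(G)=\pi(G)$, and its \textit{log discrepancy} is
\begin{align*}
a_G(X,\Delta,\fa)=1+\ord_G(K_{X'}-\pi^*(K_X+\Delta))-\ord_G\fa,
\end{align*}
where $\ord_G\fa=\sum_jr_j\ord_G\fa_j$ and the zero ideal has order $+\infty$. We omit $\fa$ when it is trivial. We put $\mld_Z(X,\Delta,\fa)=\inf\{a_G(X,\Delta,\fa)\mid c_X(G)\subset Z\}$. The hypothesis on $\fb$ in Conjecture \ref{cnj:mld} is abbreviated to $\fb\equiv_l\fa$.

Suppose that $\cI_Z$ and the $\fa_j$ are non-zero. By a \textit{log resolution} we mean a proper birational morphism $\varphi\colon Y\to X$ from a smooth variety such that $\cI_Z\cO_Y$ and the $\fa_j\cO_Y$ are invertible, and such that their zero loci, the exceptional locus and the strict transform of $\Delta$ are supported in one simple normal crossing divisor $S$.
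\end{notation}

The following basic properties hold for any triple and have nothing to do with perturbation; see \cite{A99} or \cite[Section 2.3]{KM98}.

\begin{lemma}\label{lem:standard}
Suppose that $\dim X\ge2$ and $\emptyset\neq Z\neq X$, and set $c=\mld_Z(X,\Delta,\fa)$.
\begin{enumerate}
\item\label{itm:nonlc}
If $c<0$, then $c=-\infty$.
\item\label{itm:lc}
If $c\ge0$, then $a_G(X,\Delta,\fa)\ge0$ whenever $c_X(G)$ meets $Z$. Moreover, for any log resolution $\varphi$, some component $E$ of $\varphi^{-1}(Z)$ has $a_E(X,\Delta,\fa)=c$.
\end{enumerate}
\end{lemma}

From now on $X$ is a surface and $c=\mld_Z(X,\Delta,\fa)$. We first dispose of the trivial cases.

\begin{lemma}\label{lem:reduction}
It is enough to prove Theorem \ref{thm:surface} when $\emptyset\neq Z\neq X$, $c\ge0$, and there is a log resolution $\varphi\colon Y\to X$ which is an isomorphism over $X\setminus Z$.
\end{lemma}

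\begin{proof}
If $Z=\emptyset$, both sides are $+\infty$. If $Z=X$, then $\fb=\fa$. If $c<0$, fix $G$ with centre in $Z$ and $a_G(X,\Delta,\fa)<0$. Every $\fb\equiv_l\fa$ has $\ord_G\fb_j\ge\min\{\ord_G\fa_j,l\}$, so $a_G(X,\Delta,\fb)<0$ once $l$ is large. Both sides are then $-\infty$ by Lemma \ref{lem:standard}(\ref{itm:nonlc}).

In the remaining case no $\fa_j$ is zero, so a log resolution exists. Since $X$ is a normal surface, it is an isomorphism outside finitely many points of $X$. Deleting those which are not in $Z$ changes no minimal log discrepancy over $Z$.
\end{proof}

Fix such a resolution $\varphi$, with its simple normal crossing divisor $S$. Put $F=\varphi^{-1}(Z)$ and write $K_Y+\Delta_Y=\varphi^*(K_X+\Delta)$. We shall prove the theorem for any positive integer $l$ such that
\begin{align}\label{eqn:l}
l\ord_E\cI_Z>\ord_E\fa_j\quad\text{for all $j$ and all components $E$ of $F$.}
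\end{align}
Let $\fb\equiv_l\fa$. By (\ref{eqn:l}), $\ord_E\fb_j=\ord_E\fa_j$ for every component $E$ of $F$, so Lemma \ref{lem:standard}(\ref{itm:lc}) gives
\begin{align}\label{eqn:upper}
\mld_Z(X,\Delta,\fb)\le c.
\end{align}
The opposite inequality rests on a local estimate.

\begin{lemma}\label{lem:order}
Let $x,y$ be a regular system of parameters at a closed point $p$ of a smooth surface $Y$, and let $E$ be the curve defined at $p$ by $x$. If $G$ is a divisor over $Y$ with $p\in c_Y(G)$, then
\begin{align*}
\ord_G(y^n+xg)\le n\,a_G(Y,E)
\end{align*}
for all integers $n\ge0$ and all $g\in\cO_{Y,p}$.
\end{lemma}

\begin{proof}
The form $\omega=x^{-1}dx\wedge dy$ generates $\cO_Y(K_Y+E)$ at $p$, so its order along $G$ is $a_G(Y,E)-1$. Let $\partial$ be the derivation $\partial/\partial y$ of $\cO_{Y,p}$. For $f\in\cO_{Y,p}$ with $\partial f\neq0$, we have
\begin{align*}
\frac{\partial f}{f}\,\omega=\frac{dx}{x}\wedge\frac{df}{f}.
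\end{align*}
Let $t$ be a local equation of $G$ at its generic point. There $x$ and $f$ are units times powers of $t$, so each of $dx/x$ and $df/f$ is an integer multiple of $dt/t$ plus a regular form. Their wedge product therefore has at most a simple pole along $G$, which means that
\begin{align*}
\ord_Gf\le\ord_G\partial f+a_G(Y,E).
\end{align*}
Now take $f=y^n+xg$. Then $\partial^nf=n!+x\,\partial^ng$ is a unit at $p$, so it has order zero along $G$. The lemma follows by adding up the inequalities for $f,\partial f,\ldots,\partial^{n-1}f$.
\end{proof}

Together with (\ref{eqn:upper}), the next lemma proves Theorem \ref{thm:surface}.

\begin{lemma}\label{lem:lower}
Every divisor $G$ over $X$ with $c_X(G)\subset Z$ satisfies $a_G(X,\Delta,\fb)\ge c$.
\end{lemma}

\begin{proof}
Choose a component $E$ of $F$ containing $c_Y(G)$ and a closed point $p\in c_Y(G)$. Take a regular system of parameters $x,y$ at $p$ such that, near $p$, the curve $E$ is defined by $x$ and $S$ is contained in $xy=0$. Let $C$ be the curve defined at $p$ by $y$; it need not be a component of $S$. At $p$ we can write
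\begin{align*}
\Delta_Y=dE+eC,\qquad\fa_j\cO_{Y,p}=(x^{m_j}y^{n_j}).
\end{align*}
Since $\fa_j\subset\fb_j+\cI_Z^l$, the ideal $\fb_j\cO_{Y,p}$ contains an element $f_j$ congruent to $x^{m_j}y^{n_j}$ modulo $\cI_Z^l\cO_{Y,p}$. There are two cases.

(i) Suppose that $C\subset F$. By (\ref{eqn:l}), $\cI_Z^l\cO_{Y,p}\subset(x^{m_j+1}y^{n_j+1})$, so $f_j$ is a unit times $x^{m_j}y^{n_j}$. Thus $\ord_G\fb_j\le\ord_G\fa_j$, and $a_G(X,\Delta,\fb)\ge a_G(X,\Delta,\fa)\ge c$.

(ii) Suppose that $C\not\subset F$. Then $C$ is not $\varphi$-exceptional, so $e\ge0$. By (\ref{eqn:l}), $\cI_Z^l\cO_{Y,p}\subset(x^{m_j+1})$, so $f_j=x^{m_j}(y^{n_j}+xg_j)$ with $g_j\in\cO_{Y,p}$. Set $u=\ord_Gx\ge1$ and $w=a_G(Y,E)$. Lemma \ref{lem:order}, applied to $y$ and to $y^{n_j}+xg_j$, gives
\begin{align*}
0\le\ord_Gy\le w,\qquad\ord_G\fb_j\le m_ju+n_jw.
\end{align*}
Hence
\begin{align*}
a_G(X,\Delta,\fb)&=w+(1-d)u-e\ord_Gy-\ord_G\fb\\
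&\ge\Bigl(1-d-\sum_jr_jm_j\Bigr)u+\Bigl(1-e-\sum_jr_jn_j\Bigr)w\\
&=a_E(X,\Delta,\fa)\,u+a_C(X,\Delta,\fa)\,w.
\end{align*}
The first term is at least $c$, because $a_E(X,\Delta,\fa)\ge c\ge0$ and $u\ge1$. The second is non-negative by Lemma \ref{lem:standard}(\ref{itm:lc}), because $\varphi(C)$ meets $Z$ at $\varphi(p)$.
\end{proof}

\begin{remark}
The inequality (\ref{eqn:l}), and the resulting description of $\fb_j$ on the resolution, are taken from \cite{K12}. Bounding $a_G$ by the log discrepancy of a component of $F$ containing $c_Y(G)$ is an idea found in the proof of \cite[Proposition 1.12]{K10}, where it is combined with \cite{dFEM10} to treat $\fa^{1-t}\fb^t$ for small $t$. No novelty is claimed for Lemma \ref{lem:order}. It is inversion of adjunction \cite[Chapter 17]{Kl+92} for a smooth curve on a smooth surface, and it is a logarithmic variant of the Izumi-type inequality going back to Tougeron (see \cite[Section 5]{JM12}). The simplification comes from applying it to $\fb$ along the components of $F$, which treats all $c\ge0$ and all $Z$ at once.
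\end{remark}

\begin{remark}
When $c\ge0$, the integer $l$ is read off by (\ref{eqn:l}) from an arbitrary log resolution, and it involves neither the exponents $r_j$ nor the coefficients of $\Delta$. For instance, take $\fa=(x^2+y^3)^{2/3}$ on $\bA^2$, with $\Delta=0$ and $Z$ the origin. On the minimal log resolution the ratios $\ord_E\fa_1/\ord_E\cI_Z$ are $2,3,3$, so $l=4$ works. As noted in \cite{K10}, $l=3$ fails for $\fb=(x^2)^{2/3}$.

The sign $e\ge0$ in case (ii) is special to surfaces. In higher dimensions an exceptional divisor not lying over $Z$ may meet $F$ and have a negative coefficient in $\Delta_Y$, and the argument then breaks down.
\end{remark}

\begin{remark}
The version of Theorem \ref{thm:surface} for $\bR$-ideal sheaves \cite[Conjecture 1.5]{K10} follows in the same way. There the expression $\prod_j\fa_j^{r_j}$ of $\fa$ may vary with $\fb$, and the hypothesis reads $\fb_j+\cI_Z^{l_j}=\fa_j+\cI_Z^{l_j}$ with $l_j\ge l/r_j$. It implies $\ord_G\fb\ge\min\{\ord_G\fa,l\}$ for $c_X(G)\subset Z$, which suffices for Lemma \ref{lem:reduction}. One log resolution serves all the expressions of $\fa$ \cite[Lemma-Definition 1.2]{K10}. If $l\ord_E\cI_Z>\ord_E\fa$ for all components $E$ of $F$, then (\ref{eqn:l}) holds with $l_j$ in place of $l$, and the rest of the proof is unchanged.
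\end{remark}

\end{document}
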